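\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Carmichael numbers of the form $2^nk+1$]
{An elementary bound for Carmichael numbers of the form $2^nk+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Cilleruelo, Luca and
Pizarro-Madariaga that, for fixed odd $k\ge 3$, only finitely many of the
numbers $2^nk+1$ are Carmichael. It yields a bound for $n$ which is
polynomial in $\tau(k)\log k$.
\end{abstract}

\maketitle

\section{Introduction}

There is no odd $k$ for which $2^nk+1$ is known to be prime for infinitely
many $n$. The corresponding question for Carmichael numbers, that is, for
composite $N$ dividing $a^N-a$ for every integer $a$, has been settled.
Although such numbers form an infinite set \cite{AGP}, none of them has the
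form $2^n+1$ (see \cite{Wr}), and Cilleruelo, Luca and Pizarro-Madariaga
\cite[Theorem 1]{CLP} showed that for odd $k\ge 3$ the number $2^nk+1$ can
be Carmichael only when
\begin{equation}
\label{eq:CLP}
n<2^{2\times 10^7\tau(k)^2(\log k)^2\omega(k)}.
\end{equation}
As usual, $\tau(k)$ counts the positive divisors of $k$ and $\omega(k)$ its
distinct prime factors, while $\log$ and $\log_2$ are the logarithms to the
bases $e$ and $2$. In this note, we prove the following stronger statement.

\begin{theorem}
\label{thm:1}
Every Carmichael number $N=2^nk+1$ with $k\ge 3$ odd satisfies
\begin{equation}
\label{eq:new}
n<\bigl(160\,\tau(k)\log k\bigr)^{30}.
\end{equation}
In particular, it satisfies \eqref{eq:CLP}.
\end{theorem}

The proof of \eqref{eq:CLP} in \cite{CLP} rests on the quantitative Subspace
Theorem, a bound for the number of $S$-unit points on a curve, and Matveev's
bound for linear forms in logarithms. The only result that we quote is
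Korselt's criterion. From \cite{CLP} we take the congruence \eqref{eq:cong}
below and the general plan, which is to sort the prime factors $2^md+1$ of
$N$ by the size of $m$ relative to $\sqrt n$ and to show that their product
falls short of $N$. The difficulty lies in the primes with $m$ comparable to
$\sqrt n$, and this is where the three deep theorems were needed. We replace
them by a gap principle, Lemma \ref{lem:gap}, whose proof uses a partial
fraction decomposition to produce an odd integer of absolute value less
than $1$.

Elementary bounds for $n$, sharper than \eqref{eq:new}, were already known
for certain prime powers $k$. Luca \cite{Lu} obtained $n<25a^4\log p$ when
$k=p^a$ with $a\ge 5$ odd and $p>a$ prime. By a refinement of the same method,
Randrianantenaina and Uncu \cite{RU} obtained $n\le 2742$ for $k=27$, and
went on to show that $n=6$. These arguments bound the order of $2$ modulo a
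prime factor $2^md+1$ of $N$ by using that $d$ and $k$ are powers of the
same prime, a fact which is not available for general $k$. We also mention
that almost all odd $k$ give no Carmichael number at all \cite{BFLPS}, and
that the least odd $k$ which gives one is $27$ \cite[Theorem 2]{CLP}. We
neither use nor reprove these results.

Section \ref{sec:prelim} deals with the large prime factors of $N$. Sections
\ref{sec:div} and \ref{sec:gap} supply the two tools for counting the
others, and the count is carried out in Section \ref{sec:proof}.

\section{Preliminary considerations}
\label{sec:prelim}

Korselt's criterion reads as follows.

\begin{lemma}
\label{lem:korselt}
A composite integer $N$ is Carmichael exactly when it is squarefree and
each of its prime factors $p$ satisfies $p-1\mid N-1$.
\end{lemma}

For the rest of the paper, $N=2^nk+1$ is a Carmichael number with $k\ge 3$
odd, and we put
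$$
L=\log_2k>3/2\qquad\text{and}\qquad M=\sqrt{6nL}>3\sqrt n.
$$
By Lemma \ref{lem:korselt}, $N$ is a product of distinct primes $p=2^md+1$
with $1\le m\le n$ and $d\mid k$. Given such a prime, write $n=qm+r$ with
integers $q\ge 0$ and $r$. Since $d^qN=d^q+(2^md)^q2^rk$ and
$2^md\equiv-1\pmod p$, we have
\begin{equation}
\label{eq:cong}
d^q+(-1)^q2^rk\equiv 0\pmod p,
\end{equation}
where a negative power of $2$ is understood as an inverse modulo $p$.

The next statement takes the place of Lemmas 2--4 of \cite{CLP}. We prove it
by applying to every $d$ the least absolute remainder argument used there
for $d=1$. The uniqueness is proved as in \cite[Lemma 3]{CLP}.

\begin{lemma}
\label{lem:large}
At most one prime factor $p=2^md+1$ of $N$ has $m\ge M$, and such a prime
satisfies $p\le\sqrt N$.
\end{lemma}

\begin{proof}
Let $p$ be such a prime, and write $n=qm+r$ with $|r|\le m/2$. Since
$m\le n$, we have $1\le q\le 3n/(2m)$. By \eqref{eq:cong}, $p$ divides the
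integer
$$
V=2^{\max\{0,-r\}}\bigl(d^q+(-1)^q2^rk\bigr).
$$
As $d^q+k\le k^{2q}$ and $m^2\ge 6nL$, we have
$$
|V|\le 2^{m/2}k^{2q}\le 2^{m/2+3nL/m}\le 2^m<p,
$$
so $V=0$. Because $d$ and $k$ are odd, this forces $r=0$, $q$ odd and
$k=d^q$. Thus, $N-1=(p-1)^q$. Since $N$ is composite, we have $q\ge 3$, and
therefore $N\ge (p-1)^3+1\ge p^2$.

Now let $\ell$ be the largest odd integer dividing all the exponents in the
prime factorization of $N-1$, and write $N-1=\rho^{\ell}$. Then $q\mid\ell$,
and the prime $p=\rho^{\ell/q}+1$ is a multiple of $\rho+1$. Hence,
$p=\rho+1$, which depends only on $N$.
\end{proof}

\section{The divisor function}
\label{sec:div}

We include the proof of the following standard estimate.

\begin{lemma}
\label{lem:div}
We have $\tau(j)\le 4j^{1/3}$ for every positive integer $j$.
\end{lemma}

\begin{proof}
The quotient $\tau(j)^3/j$ is the product of $(a+1)^3/p^a$ over the prime
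powers $p^a$ exactly dividing $j$. Since $a+1\le 2^a$, the factors with
$p>8$ are less than $1$. For $p=2,3,5,7$, the factor is largest at
$a=3,2,1,1$, respectively. So, the product is at most
$8\cdot 3\cdot(8/5)\cdot(8/7)<4^3$.
\end{proof}

\section{A gap principle}
\label{sec:gap}

Let $t\ge 2L$ be an integer, so that $t\ge 4$. We call a positive integer
{\it exceptional} if it divides one of the numbers
$$
n,\ n+1,\ \ldots,\ n+t^4-1.
$$
We show that, for fixed $d$, the exponents $m$ which are neither small nor
exceptional cannot cluster.

\begin{lemma}
\label{lem:gap}
Let $d\mid k$, and let $p_i=2^{m_i}d+1$ for $i=1,\ldots,t$ be prime factors
of $N$ with
$$
\sqrt{2nL/t}\le m_1<m_2<\cdots<m_t\le m_1+t^2.
$$
Then at least one of $m_1,\ldots,m_t$ is exceptional.
\end{lemma}

\begin{proof}
Suppose that none is. Write $n=q_im_i+r_i$ with $1\le r_i\le m_i$. Thus,
$q_i=\lfloor (n-1)/m_i\rfloor$ and $0\le q_i\le q_1$. Since $m_i$ divides
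$n+(m_i-r_i)$ and is not exceptional, we have
\begin{equation}
\label{eq:room}
m_i-r_i\ge t^4\qquad (i=1,\ldots,t).
\end{equation}
By \eqref{eq:cong}, the numbers
$$
z_i=\frac{d^{q_i}+(-1)^{q_i}2^{r_i}k}{p_i}
$$
are integers, and they are odd because $r_i\ge 1$. We shall combine them in
such a way that the terms $d^{q_i}/p_i$ almost cancel.

Put $\Delta=\prod_{i<j}(2^{m_j-m_i}-1)$. Expanding
$\Delta/\prod_{i=1}^t(2^{m_i}X+1)$ in partial fractions and setting $X=d$,
we get
\begin{equation}
\label{eq:pf}
\frac{\Delta}{p_1\cdots p_t}=\sum_{i=1}^t\frac{a_i}{p_i},
\end{equation}
where
$$
a_i=\Delta\prod_{j\ne i}\frac{1}{1-2^{m_j-m_i}}
=\Delta\prod_{j<i}\frac{2^{m_i-m_j}}{2^{m_i-m_j}-1}
\prod_{j>i}\frac{-1}{2^{m_j-m_i}-1}.
$$
In other words, $a_i$ arises from the product of odd numbers defining
$\Delta$ on replacing $i-1$ of the factors by the even numbers $2^{m_i-m_j}$
and $t-i$ others by $-1$. So, $a_1$ is an odd integer and $a_2,\ldots,a_t$
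are even integers. Consequently,
$$
S=\sum_{i=1}^t a_id^{q_1-q_i}z_i
$$
is an odd integer. On the other hand, \eqref{eq:pf} gives
\begin{equation}
\label{eq:S}
S=\frac{\Delta d^{q_1}}{p_1\cdots p_t}
+\sum_{i=1}^t(-1)^{q_i}a_i\,d^{q_1-q_i}k\,\frac{2^{r_i}}{p_i}.
\end{equation}

Let us check that $|S|<1$. Each of $\Delta,|a_1|,\ldots,|a_t|$ is a product
of $t(t-1)/2$ positive factors not exceeding $2^{t^2}$, and so is at most
$2^{(t^4-t^3)/2}$. Further, $d^{q_1}\le 2^{nL/m_1}\le 2^{tm_1/2}$ by the
hypothesis on $m_1$, while $p_1\cdots p_t>2^{tm_1}$. Since $m_1>t^4$ by
\eqref{eq:room}, the first term in \eqref{eq:S} is at most
$$
2^{t^4/2-tm_1/2}\le 2^{-t^4/2}.
$$
For the other terms, note that
$$
q_1-q_i\le\frac{n(m_i-m_1)}{m_1m_i}+1\le\frac{nt^2}{m_1^2}+1
\le\frac{t^3}{2L}+1,
$$
whence $d^{q_1-q_i}k\le 2^{t^3/2+2L}\le 2^{t^3/2+t}$. Also,
$2^{r_i}/p_i<2^{-t^4}$ by \eqref{eq:room}. Each term of the sum in
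\eqref{eq:S} therefore has absolute value at most
$$
2^{(t^4-t^3)/2}\cdot 2^{t^3/2+t}\cdot 2^{-t^4}=2^{t-t^4/2}.
$$
Altogether, $|S|\le(1+t2^t)2^{-t^4/2}\le 2^{2t-t^4/2}<1$, which is
impossible for an odd integer.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof}

We take
$$
t=\lceil 110\,\tau(k)L\rceil\qquad\text{and}\qquad m_0=\sqrt{2nL/t},
$$
and suppose, for a contradiction, that $n\ge t^{30}$. Then $t^4\le n$,
$t^2\le M$ and $L+1\le t\le m_0\le M$. In particular, every prime factor
$p=2^md+1$ of $N$ satisfies
\begin{equation}
\label{eq:size}
\log_2p\le m+L+1\le m+m_0.
\end{equation}
We sort the prime factors with $m<M$ into three classes:
\begin{itemize}
\item[(1)] those with $m<m_0$;
\item[(2)] those with $m_0\le m<M$ and $m$ exceptional;
\item[(3)] those with $m_0\le m<M$ and $m$ not exceptional.
\end{itemize}
Let $N_1,N_2,N_3$ be the corresponding products. Since $N$ is squarefree,
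Lemma \ref{lem:large} shows that
\begin{equation}
\label{eq:lower}
N_1N_2N_3\ge\sqrt N>2^{n/2}.
\end{equation}

Class (1) has at most $\tau(k)m_0$ members, so \eqref{eq:size} gives
$$
\log_2N_1\le \tau(k)m_0\cdot 2m_0=\frac{4\tau(k)Ln}{t}.
$$
Next, fix $d\mid k$. By Lemma \ref{lem:div} and the inequality
$t^5\le n^{1/6}$, the number of exponents $m$ occurring with this $d$ in
class (2) is at most
$$
t^4\cdot 4(2n)^{1/3}<6t^4n^{1/3}\le\frac{6\sqrt n}{t}<\frac{2M}{t}.
$$
The bound $2M/t$ holds for class (3) too. Indeed, $[m_0,M)$ is covered by
$\lceil M/t^2\rceil\le 2M/t^2$ intervals of length $t^2$, and by Lemma
\ref{lem:gap} each of them contains fewer than $t$ exponents occurring with
this $d$ in class (3). Summing over $d$ and using \eqref{eq:size}, we obtain
$$
\log_2N_i\le\tau(k)\cdot\frac{2M}{t}\cdot 2M=\frac{24\tau(k)Ln}{t}
\qquad(i=2,3).
$$
Hence,
$$
\log_2(N_1N_2N_3)\le\frac{52\tau(k)Ln}{t}\le\frac{52n}{110}<\frac n2,
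$$
contradicting \eqref{eq:lower}. This proves that $n<t^{30}$.

Finally, put $u=\tau(k)\log k$, so that $u>2$. Since $110/\log 2<159$, we
have $t<159u+1<160u$, which proves \eqref{eq:new}. Moreover,
$160u<2^{8+u}<2^{5u}$, and so
$$
n<2^{150u}<2^{2\times 10^7u^2\omega(k)},
$$
which is \eqref{eq:CLP}. \qed

\end{document}
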